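\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\h}{\mathfrak h}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\be}{\mathbf e}
\newcommand{\bB}{\mathbf B}
\newcommand{\dd}{\mathrm d}
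\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Hw}{H_{\mathrm w}}
\newcommand{\Vw}{V_{\mathrm w}}
\newcommand{\EP}{E_{\mathrm P}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{Classical limit of the renormalized Nelson dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the classical limit $\hbar\to0$ of the dynamics of $N$ dressed point particles in the renormalized Nelson model with massive bosons. With an ultraviolet cutoff, this limit is known to give Newton's equations coupled to a Klein--Gordon field. Without cutoff the answer is different. In states of bounded energy, separated particles do not move on times $o(\hbar^{-1})$ and act on the field as static point sources. On the time scale $\hbar^{-1}$ they obey, up to the first collision, Newton's equations with Yukawa pair forces. Their mass is generated by the field and equals $\frac43|\EP|\hbar^{-2}$, where $\EP$ is the Pekar energy. The second result holds for all states that concentrate, together with their energy, at a point of the classical phase space, and we construct such states for every point.
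\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to Bohr's correspondence principle, a quantum theory of particles and fields reduces to a classical one when Planck's constant is negligible. For extended charges this is a theorem. The Pauli--Fierz dynamics converges to the Abraham model \cite{Kn,AFH,JL}, and the Nelson dynamics converges to its scalar analogue \cite{Fa}. In all of these works the ultraviolet cutoff stays fixed as $\hbar\to0$.

For point particles it is not even clear what the limit should be. The expected classical equations have no meaning, since the field of a point source is singular at the source and has infinite inertia. The quantum Nelson model, on the other hand, exists without cutoff \cite{Ne}. Its classical limit is singled out as an open problem by Jougla and Leopold \cite{JL}. We solve this problem for dressed particles, up to their first collision. The uncertainty principle provides an effective cutoff at the length $\hbar^2$, which makes the inertia of the field finite but of order $\hbar^{-2}$. The motion of the particles therefore appears only on a longer time scale. \\

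\noindent\textbf{Newton--Yukawa equations.}
Fix $N\ge1$ and a boson mass $\mu>0$. Let $\R^{3N}_{\ne}$ be the set of configurations $q=(q_1,\dots,q_N)$ of distinct points in $\R^3$, and let
\begin{equation}
U(q)=-\sum_{i<j}\frac{e^{-\mu|q_i-q_j|}}{4\pi|q_i-q_j|}.
\end{equation}
We allow for an external potential $V\in C^\infty(\R^{3N};\R)$, assumed bounded, and put $\cU=U+V$. The limiting equations of motion are
\begin{equation}\label{eq:newton}
m\,\partial_\tau q=p,\qquad \partial_\tau p=-\nabla\cU(q),\qquad\text{with}\quad m=\tfrac43|\EP| .
\end{equation}
Here $\EP<0$ is the Pekar energy,
\begin{equation}\label{eq:pekar}
\EP=\inf_{\norm\varphi_{L^2}=1}\Big\{\norm{\nabla\varphi}^2-\tfrac12\mathcal D(|\varphi|^2)\Big\},\qquad
\mathcal D(\rho)=\iint\frac{\rho(y)\rho(y')}{4\pi|y-y'|}\,\dd y\,\dd y' .
\end{equation}
By \cite{Li} and \cite[Section III]{Lions}, the infimum is attained at a positive radial function $\varphi_{\rm P}$, and every minimizing sequence of nonnegative functions converges to $\varphi_{\rm P}$ in $H^1(\R^3)$ after translations.

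We describe the field in position space. Let $\h=L^2(\R^3)$, let $\omega=(-\Delta+\mu^2)^{1/2}$, and let $\h^\sigma$ be the Sobolev space with norm $\norm{\omega^\sigma f}$. The Klein--Gordon equation with static point sources,
\begin{equation}\label{eq:KG}
i\partial_t\alpha=\omega\alpha-\sum_{j=1}^N(2\omega)^{-1/2}\delta_{q_j},
\end{equation}
has the solutions $\alpha^\infty_q+e^{-it\omega}\beta$. The stationary part $\alpha_q^\infty=2^{-1/2}\omega^{-3/2}\sum_j\delta_{q_j}$ is the Yukawa field of the particles, and $\beta$ is the radiation. The classical phase space is
\[
\mathcal X=\R^{3N}_{\ne}\times\R^{3N}\times\h^{1/2},\qquad u=(q,p,\beta)\in\mathcal X .
\]

\noindent\textbf{Renormalized Nelson Hamiltonian.}
The Hilbert space is $\mathfrak H=L^2(\R^{3N})\otimes\mathfrak F$, where $\mathfrak F$ is the bosonic Fock space over $\h$. We write $x=(x_1,\dots,x_N)$ for the positions, and
\[
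\phi(f)=\hbar^{1/2}\big(a(f)+a^*(f)\big),\qquad \Hf=\dG(\omega).
\]
Let $\kappa=\kappa_0*\kappa_0$, where $\kappa_0$ is a smooth radial probability density supported in $B(0,1/2)$, and let $\kappa_\Lambda=\Lambda^3\kappa(\Lambda\,\cdot)$. The Nelson Hamiltonian with cutoff $\Lambda$, in the scaling of \cite{JL}, is
\begin{equation}
H_N^\Lambda=-\hbar^2\Delta_x+\hbar\Hf-\phi(G_x),\qquad
G_x=\sum_{j=1}^Ng_{x_j},\qquad g_z=(2\omega)^{-1/2}\kappa_\Lambda(\cdot-z).
\end{equation}
The bare mass $1/2$ and the charge $1$ do not depend on $\hbar$. We subtract the energy $E^\Lambda=\inf\sigma(H_1^\Lambda)$ of each particle at rest and define
\begin{equation}\label{eq:ren}
\HH_\hbar^\Lambda=H_N^\Lambda-NE^\Lambda,\qquad \HH_\hbar=\lim_{\Lambda\to\infty}\HH_\hbar^\Lambda .
\end{equation}
The limit exists in the norm resolvent sense. Indeed, by Nelson's theorem \cite{Ne} in the form \cite[Theorem 2.4]{MM}, there are constants $c_\Lambda$ such that, for every $N$, the operators $H^\Lambda_N+Nc_\Lambda$ converge in this sense to a semibounded self-adjoint operator. In particular $E^\Lambda+c_\Lambda$ converges. (To match the units of \cite{MM}, dilate by $2\hbar$ and take $\Lambda\in(2\hbar)^{-1}\mathbb N$.) We study the evolution
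\begin{equation}\label{eq:schr}
\Psi_t=e^{-it(\HH_\hbar+V)/\hbar}\,\Psi_0 .
\end{equation}

\section{Main results}

A heuristic argument explains the scales. In units of length $\hbar^2$ and energy $\hbar^{-2}$, the Hamiltonian describes quantum particles coupled to an almost classical, almost massless field. Each particle binds to its own field and forms a Pekar polaron, with radius of order $\hbar^2$. To move the polaron one has to move its field, which costs the kinetic energy of a mass $m\hbar^{-2}$. Forces of order one thus produce displacements of order one in times $t=\tau/\hbar$, and the momenta are of order $\hbar^{-1}$.

Almost all of this momentum is carried by the field close to the particles. Given $q\in\R^{3N}_{\ne}$, we call $\chi_1,\dots,\chi_N\in C_c^\infty(\R^3;\R)$ \emph{adapted to $q$} if $\chi_j=\delta_{ij}$ near $q_i$. The momentum of the $j$th dressed particle is
\begin{equation}
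P_j=-i\hbar\nabla_{x_j}+\hbar\,\dG\big(-\tfrac i2(\chi_j\nabla+\nabla\chi_j)\big).
\end{equation}
Its components are self-adjoint. They generate translations of the particle together with the nearby field.

All states below are families indexed by $\hbar$. For self-adjoint operators $A=A_\hbar$ and unit vectors $\Psi=\Psi_\hbar$, we say that \emph{$A\to\lambda$ in $\Psi$} if the spectral measure of $A$ in $\Psi$ converges weakly to $\delta_\lambda$ as $\hbar\to0$. For vectors of operators this is meant componentwise. We write $\cS$ for the Schwartz space on $\R^3$.

\begin{definition}[Initial data]\label{def:data}
A family of unit vectors $\Psi\in\mathfrak H$ \emph{concentrates at} $(q,p,\beta)\in\mathcal X$ if, in $\Psi$,
\begin{gather*}
x\to q,\qquad \hbar P\to p,\qquad \phi(f)\to2\Ree\ps f{\alpha^\infty_q+\beta}\quad\text{for all }f\in\cS,\\
\HH_\hbar\to\frac{|p|^2}{2m}+U(q)+\norm{\omega^{1/2}\beta}^2 .
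\end{gather*}
Here $P$ is defined with some family adapted to $q$. We will see that the choice does not matter.
\end{definition}

The last condition says that the particles are dressed and that the classical data account for all of the remaining energy.

\begin{proposition}\label{prop:exist}
For every $u\in\mathcal X$ there is a family of states which concentrates at $u$.
\end{proposition}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let $\Psi_0$ concentrate at $(q_0,p_0,\beta_0)\in\mathcal X$. Let $(q(\tau),p(\tau))$ be the solution of \eqref{eq:newton} with data $(q_0,p_0)$, and suppose that it has no collision for $0\le\tau\le T$. Let $t=t_\hbar\in[0,T/\hbar]$ be any times with $\hbar t\to\tau$. Then, in the state $\Psi_t$ given by \eqref{eq:schr},
\begin{equation}\label{eq:main}
x\to q(\tau),\qquad \hbar P\to p(\tau),\qquad
\phi(f)-2\Ree\ps f{\alpha^\infty_{q(\tau)}+e^{-it\omega}\beta_0}\to0 .
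\end{equation}
This holds for every family $\chi_j$ adapted to $q(\tau)$ and every family $f=f_\hbar$ which is bounded in $\h^3$.
\end{theorem}

Since the times $t_\hbar$ are arbitrary, the approximation is uniform on $[0,T/\hbar]$. On the original time scale, a bound on the energy suffices.

\begin{theorem}\label{thm:freeze}
Let $\Psi_0$ be a family of unit vectors in which the spectral measures of $\HH_\hbar$ are tight as $\hbar\to0$. If $\hbar t\to0$, then
\begin{equation}\label{eq:freeze}
\ps{\Psi_t}{F(x)\Psi_t}-\ps{\Psi_0}{F(x)\Psi_0}\to0\qquad\text{for all }F\in C_c(\R^{3N}_{\ne}).
\end{equation}
If moreover $x\to q\in\R^{3N}_{\ne}$ in $\Psi_0$, then the distribution of the field is transported by the flow of \eqref{eq:KG}. That is, for fixed $t$ and $f\in\cS$,
\begin{equation}\label{eq:freezefield}
\ps{\Psi_t}{e^{i\phi(f)}\Psi_t}-e^{2i\Ree\ps f{(1-e^{-it\omega})\alpha_q^\infty}}\ps{\Psi_0}{e^{i\phi(e^{it\omega}f)}\Psi_0}\to0 .
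\end{equation}
\end{theorem}

\begin{remark}
The mass $m\hbar^{-2}$ is $4/3$ times the binding energy of the polaron, and the bare mass is negligible in comparison. The proofs also cover $\HH^\Lambda_\hbar$ with any cutoff $\Lambda\ge\hbar^{-3}$.
\end{remark}

\begin{remark}
We obtain no rate of convergence, and we use $\mu>0$. We make no claim about collisions, or about undressed initial data such as products of Gaussians and coherent states.
\end{remark}

\noindent\textbf{Comparison with the literature.}
With a fixed cutoff, the classical limit was obtained for the Pauli--Fierz model by Knowles \cite{Kn}, by Ammari, Falconi and Hiroshima \cite{AFH} and, with explicit rates, by Jougla and Leopold \cite{JL}. For the Nelson model it is due to Farhat \cite{Fa}. Slowly moving particles with fixed cutoff were studied by Kunze and Spohn \cite{KS} in classical electrodynamics and by Teufel \cite{Te} and Tenuta and Teufel \cite{TT} in the Nelson model.

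In the known limits of the renormalized Nelson dynamics, the particles remain quantum mechanical. These are the partially classical limit \cite{GNV}, the mean-field limit leading to the Schr\"odinger--Klein--Gordon system \cite{AF,FLLM}, and the adiabatic limit of Brooks and Mitrouskas \cite{BM}. The last work is the closest to ours. It treats one particle and massless bosons, and gives a norm approximation with a rate. In our units it describes the internal dynamics of the polaron on lengths and times of order $\hbar^2$. Theorem~\ref{thm:main} concerns several interacting particles, lengths of order one, and times longer by a factor $\hbar^{-3}$.

The formula for $m$ is the analogue of the Landau--Pekar formula for the Fr\"ohlich polaron. As a statement about the energy-momentum relation of one polaron, the latter was proved by Brooks \cite{Br} and Brooks and Seiringer \cite{BS}, using a result of Polzer \cite{Po}.

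Several ideas in our proof come from earlier work. The use of a position observable built from the field is taken from \cite{Br}, although our construction is different. The path integral comparison of separated particles goes back to Frank, Lieb, Seiringer and Thomas \cite{FLST}. The ultraviolet estimates are Nelson's \cite{Ne}. Appendix~\ref{app} proves a variant of the Pekar asymptotics of \cite{DV,LT} by an entropy argument in the spirit of \cite{CD}. Modulated energies were used for soliton dynamics by Bronski and Jerrard \cite{BJ}. As in \cite{JL}, the argument is closed by a Gr\"onwall estimate for the fluctuations around the classical solution.

\section{Proof of the main results}

\noindent\textbf{Notation.}
Constants do not depend on $\hbar$ or $\Lambda$, and $o(1)$ refers to $\hbar\to0$. Our asymptotic statements hold for arbitrary families obeying given bounds. They are therefore uniform over such families, and in particular uniform in time. We write $A[\Psi]$ and $A[\Psi,\Psi']$ for the quadratic and sesquilinear forms of $A$. If $A$ is Hermitian and $|A[\Psi]|\le B[\Psi]$ for all $\Psi$, then
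\begin{equation}\label{eq:CS}
|A[\Psi,\Psi']|^2\le B[\Psi]\,B[\Psi'].
\end{equation}
Note that $A\to\lambda$ in $\Psi$ if and only if $\norm{(A-\lambda)\Psi'}\to0$ for some $\Psi'=\Psi+o(1)$. We can then take $\Psi'$ normalized and in the spectral subspace of $A$ for an interval that shrinks to $\lambda$. We call such a family \emph{sharp} for $A$.

For $f\in\h$ let $f_t=e^{-it\omega}f$. We use the standard dispersive estimate
\begin{equation}\label{eq:disp}
\norm{f_t}_{L^\infty}\le C_f(1+|t|)^{-3/2},\qquad f\in\cS .
\end{equation}

We work with a finite cutoff $\Lambda\ge\hbar^{-3}$, which is removed in Subsection~\ref{sec:final}. We write $\HH=\HH^\Lambda_\hbar$, $H=\HH+V$ and $\alpha_x=\omega^{-1}G_x$. The form domain $\cQ$ of $\HH$ is that of $-\Delta+\Hf$. A core is spanned by products of $C_c^\infty$ functions of $x$ with finite particle vectors built from $\cS$.

\subsection{Strategy of the proof}

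The variances used in \cite{JL} are not available here. The bare kinetic energy diverges with $\Lambda$, and the polarons have energies of order $\hbar^{-2}$, whereas the motion is governed by energies of order one. We use instead the total energy in the frame of the moving particles, and we never expand $E^\Lambda$ beyond leading order. This is possible for two reasons. First, in the Schr\"odinger representation of the field, the energy of $\Psi$ is the energy of $|\Psi|$ plus the squared norm of a current. The energy of $|\Psi|$ can be compared directly with $NE^\Lambda$ by a path integral. Second, momentum and velocity are both linear in the current, and their coefficients are needed only to leading order.

The analysis is local in $x$. Fix $c\in\R^{3N}$ and $r>0$ with $|c_i-c_j|\ge14r$ for $i\neq j$. Let
\[
\Omega_\rho=\{x\in\R^{3N}:|x-c|<\rho\},\qquad\Omega=\Omega_{4r},
\]
and let $\cQ_\Omega$ consist of those $\Psi\in\cQ$ which vanish for $x\notin\Omega$. Fix $\chi_j\in C_c^\infty(\R^3;\R)$ with
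\begin{equation}\label{eq:chi}
\chi_j=\delta_{ij}\quad\text{on }B(c_i,6r).
\end{equation}
For $b\in\R^{3N}$ and $f\in\h$ put
\begin{gather*}
A_b=\tfrac12\sum_jb_j\cdot(\chi_j\nabla+\nabla\chi_j),\qquad
\cP_b=\hbar\,b\cdot P=\hbar^2\big(-ib\cdot\nabla_x+\dG(-iA_b)\big),\\
\cL_f=\phi(f)-2\Ree\ps f{\alpha_x}.
\end{gather*}

\begin{definition}[Definition of the functional]
For $v\in\R^{3N}$ and $\beta\in\h^5$ we define, as a form on $\cQ_\Omega$,
\[
\cM_{v,\beta}=\HH-U-\cP_v+\tfrac m2|v|^2-\cL_{\omega\beta}+\norm{\omega^{1/2}\beta}^2 .
\]
\end{definition}

Merging polarons can release energies of order $\hbar^{-2}$, so even an unlikely collision would spoil an estimate of the mean energy. We therefore first confine the particles. Let $\Vw\ge0$ be smooth on $\Omega_{3r}$, zero on $\Omega_{2r}$, and equal to $(3r-|x-c|)^{-4}$ near $\partial\Omega_{3r}$. The operator $-\hbar^2\Delta+\Vw$ is essentially self-adjoint on $C_c^\infty(\Omega_{3r})$, because $\Vw$ dominates every multiple of the inverse square of the distance to the boundary (see \cite{NN}). By the Kato--Rellich theorem,
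\[
\Hw=\HH+V+\Vw
\]
is essentially self-adjoint on the corresponding core in $L^2(\Omega_{3r})\otimes\mathfrak F\subset\mathfrak H$.

Let $(q(\tau),p(\tau))$ solve \eqref{eq:newton} and let $\beta_0\in\h^{1/2}$. Put $v=p/m$ and
\[
\cE=\tfrac m2|v|^2+\cU(q)+\norm{\omega^{1/2}\beta_0}^2,
\]
which does not depend on $\tau$. For times with $\hbar t\to\tau$ we shall propagate the conditions
\begin{equation}\label{eq:cond}
x\to q(\tau),\qquad\hbar P\to p(\tau),\qquad\cL_{f_t}\to2\Ree\ps f{\beta_0}\quad\text{for all }f\in\cS .
\end{equation}

\begin{lemma}[Growth of the functional]\label{lem:growth}
Let $0\le\tau_0<\tau_1$, and suppose that $q(\tau)\in\Omega_r$ for $\tau\in[\tau_0,\tau_1]$. Let $\Psi_t$ solve $i\hbar\partial_t\Psi_t=\Hw\Psi_t$, be sharp for $\Hw$ at the value $\cE$, and satisfy \eqref{eq:cond} at $t=\tau_0/\hbar$. For $\beta'\in\cS$ and $t=\tau/\hbar$ let
\[
\bB(\tau)=\norm{(x-q(\tau))\Psi_t}^2+\cM_{v(\tau),\beta'_t}[\Psi_t],\qquad\delta=\norm{\omega^{1/2}(\beta_0-\beta')}.
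\]
Then there is a constant $C$, independent of $\beta'$, such that uniformly in $\tau\in[\tau_0,\tau_1]$
\[
\bB(\tau)\le\delta^2+C\int_{\tau_0}^\tau\bB(\tau')\,\dd\tau'+o(1).
\]
\end{lemma}

Subsection~\ref{sec:prelim} collects preliminary estimates. Subsections~\ref{sec:static} and~\ref{sec:dressed} show that $\cM_{v,\beta}$ controls the velocities, the momenta and the field. Lemma~\ref{lem:growth} is proved in Subsection~\ref{sec:growth}. In Subsection~\ref{sec:final} we remove the confinement and the cutoff.

\subsection{Preliminary estimates}\label{sec:prelim}

We identify $\mathfrak F$ with the Gaussian space $L^2(\Xi,\gamma)$ in which $a(f)+a^*(f)$, for real $f$, is multiplication by a centered Gaussian variable of variance $\norm f^2$. Then $a(f)=\ps f{D\,\cdot}$, where $D$ is the $\h$-valued gradient, and $\dG(A)[\Psi]=\ps{D\Psi}{AD\Psi}$.

By a \emph{cylinder function} we mean a real Lipschitz function of $x$ and of finitely many $\phi(f)$ with real $f\in\h^{1/2}$. A bounded cylinder function $F$ preserves $\cQ$, and the product rule gives the IMS formula
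\begin{equation}\label{eq:IMS}
\HH[F\Psi]=\Ree\HH[F^2\Psi,\Psi]+\ps\Psi{\Gamma(F)\Psi},\qquad
\Gamma(F)=\hbar^2|\nabla_xF|^2+\hbar\norm{\omega^{1/2}DF}_\h^2 .
\end{equation}
For $\Psi\in\cQ$ we introduce the currents
\[
j=\hbar\Imm\big(\overline{\sgn\Psi}\,\nabla_x\Psi\big),\qquad
J=\hbar^{1/2}\omega^{1/2}\Imm\big(\overline{\sgn\Psi}\,D\Psi\big).
\]
By the chain rule, $|\Psi|\in\cQ$, and the real parts of the expressions in brackets are $\nabla_x|\Psi|$ and $D|\Psi|$. Since $\omega$ is real and $\phi(G_x)$ is a multiplication operator,
\begin{align}
\HH[\Psi]&=\HH[|\Psi|]+\norm j^2+\norm J^2,\label{eq:madelung}\\
i[\HH,F][\Psi]&=2\hbar\ps{|\Psi|\nabla_xF}j+2\hbar^{1/2}\ps{|\Psi|\,\omega^{1/2}DF}J.\label{eq:commF}
\end{align}

Define the real symmetric operator $s_b$ and the function $n_{b,x}$ by
\[
s_b=[\omega,A_b],\qquad n_{b,x}=(b\cdot\nabla_x+A_b)\alpha_x .
\]
For $\varphi\in\h$ and $z\in\R^3$ let $\varphi^\hbar_z=\hbar^{-3}\varphi((\cdot-z)/\hbar^2)$. From now on $b$ ranges over a bounded set, and \emph{$s$ denotes either $s_b$ or $\omega^{-6}$}.

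\begin{lemma}[One-boson estimates]\label{lem:one}
\leavevmode
\begin{enumerate}
\item[(a)] The operators $A_b$, $[A_b,A_{b'}]$ and $s$ are bounded from $\h^\sigma$ to $\h^{\sigma-1}$ for every $\sigma$.
\item[(b)] Let $x\in\Omega_{5r}$, $t\ge0$ and $f=\partial_x^\nu\omega^le^{-t\omega}\alpha_x$ with $|\nu|\le1$, $l\in\{0,1\}$. Then
\[
\norm{\omega^{-3}f}+\norm{\omega^3sf}\le Ce^{-\mu t/2}.
\]
Moreover, $n_{b,x}$ and $\nabla_xn_{b,x}$ are bounded in $\cS$.
\item[(c)] For $\varphi\in\h$, uniformly in $z\in B(c_j,5r)$,
\[
\norm{\omega^{-1}\varphi_z^\hbar}+\norm{\omega^{-1/2}s\,\omega^{-1/2}\varphi^\hbar_z}
+\norm{\omega^{-1/2}A_b\,\omega^{-1/2}\varphi_z^\hbar-(b_j\cdot\nabla|\nabla|^{-1}\varphi)_z^\hbar}\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The operators in (a) are pseudodifferential operators of order at most one.

For (b), the bound on $\omega^{-3}f$ follows from $\int\omega(k)^{-5}\dd k<\infty$. For real $\sigma$ and every multi-index $\nu$ we have $|\partial_k^\nu(\omega^\sigma e^{-t\omega})|\le Ce^{-\mu t/2}\omega^{\sigma-|\nu|}$. Integrating by parts, we see that
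\begin{equation}\label{eq:kernel}
\text{on $\{|y|\ge r/2\}$, all Schwartz seminorms of the kernel of $\omega^\sigma e^{-t\omega}$ are $O(e^{-\mu t/2})$.}
\end{equation}
The coefficients of the differential operator $A'_j=A_b-b_j\cdot\nabla$ vanish on $B(c_j,6r)$. We have $s_b=\omega A_j'-A_j'\omega$ for each $j$, and $n_{b,x}=\sum_jA_j'\omega^{-1}g_{x_j}$. Applying \eqref{eq:kernel} to the contribution of each particle proves (b) for $s_b$ and $n_{b,x}$. For $s=\omega^{-6}$ the two norms in (b) coincide.

By (a), it suffices to prove (c) for $\hat\varphi\in C_c^\infty(\R^3\setminus\{0\})$. Then
\[
\omega^\sigma\varphi_z^\hbar=\hbar^{-2\sigma}\big((-\Delta+\hbar^4\mu^2)^{\sigma/2}\varphi\big)^\hbar_z,
\]
and the profile on the right converges in $\cS$ to $|\nabla|^\sigma\varphi$. Hence $A_j'\omega^\sigma\varphi_z^\hbar$ tends to zero in every Sobolev norm, and (c) follows.
\end{proof}

Let $\widetilde D=\hbar^{1/2}D-\alpha_x$, and define
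\[
\cN_s^\beta[\Psi]=\ps{(\widetilde D-\beta)\Psi}{s(\widetilde D-\beta)\Psi},\qquad\cN_s=\cN_s^0=\hbar\,\dG(s)-\phi(s\alpha_x)+\ps{\alpha_x}{s\alpha_x}.
\]
We have $\cL_f[\Psi]=2\Ree\ps{f\Psi}{\widetilde D\Psi}$, also when $f$ depends on $x$. The canonical commutation relations give
\begin{equation}\label{eq:Lbound}
\norm{(\cL_f-2\Ree\ps f\beta)\Psi}\le2\norm{\omega^3f}\,\cN^\beta_{\omega^{-6}}[\Psi]^{1/2}+\hbar^{1/2}\norm f\,\norm\Psi .
\end{equation}
The function $U_\Lambda(x)=N\ps{g_0}{\omega^{-1}g_0}-\ps{G_x}{\alpha_x}$ is obtained from $U$ by convolving the pair potential with $\kappa_\Lambda*\kappa_\Lambda$. Thus $U_\Lambda=U+O(\Lambda^{-1})$ in $C^1(\Omega_{5r})$.

\begin{lemma}[Commutators]
As forms on the core,
\begin{align}
\hbar^{-1}i[\HH,\phi(f)]&=\cL_{i\omega f}=\phi(i\omega f)+2\Imm\ps{G_x}f,\label{eq:commfield}\\
\hbar^{-2}i[\HH,\cP_b]&=-b\cdot\nabla U_\Lambda+\cN_{s_b}+\cL_{\omega n_{b,x}} .\label{eq:force}
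\end{align}
\end{lemma}

\begin{proof}
The commutation relations give \eqref{eq:commfield}. They also show that the left side of \eqref{eq:force} equals $\hbar\,\dG(s_b)+\phi(f_x)$, with $f_x=(b\cdot\nabla_x+A_b)G_x$. Since $s_b\alpha_x+f_x=\omega n_{b,x}$, this is
\[
\cN_{s_b}+\cL_{\omega n_{b,x}}+\ps{\alpha_x}{s_b\alpha_x}+2\ps{f_x}{\alpha_x}.
\]
As $A_b$ is antisymmetric, the last two terms add up to $2\ps{b\cdot\nabla_xG_x}{\alpha_x}=-b\cdot\nabla U_\Lambda$.
\end{proof}

\subsection{The energy of separated particles}\label{sec:static}

\begin{lemma}\label{lem:static}
There are $\lambda,C>0$ such that for all $\Psi\in\cQ_\Omega$
\begin{equation}\label{eq:static}
\lambda\,|\cN_s[\Psi]|\le(\HH-U)[\Psi]+C\hbar^{2/3}\norm\Psi^2 .
\end{equation}
Moreover, there are unit vectors $\Psi^\circ\in\cQ$, supported in $|x-c|\le C\hbar^{2/3}$, with $\HH[\Psi^\circ]\le U(c)+C\hbar^{2/3}$.
\end{lemma}

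\begin{proof}
Let $\sigma\in\{0,\lambda s,-\lambda s\}$. For small $\lambda$, the real operator $\varepsilon=\omega-\sigma$ is self-adjoint on $\h^1$ and satisfies $\varepsilon\ge\omega/2$. We have
\begin{equation}\label{eq:perturbed}
H_N^\Lambda-\cN_\sigma=-\hbar^2\Delta+\hbar\,\dG(\varepsilon)-\phi(\varepsilon\alpha_x)-\ps{\alpha_x}{\sigma\alpha_x}.
\end{equation}
The last term is a uniformly Lipschitz function on $\Omega_{5r}$, by Lemma~\ref{lem:one}(b).

Let $\zeta_x(t)=e^{-t\varepsilon}\varepsilon\alpha_x$ and $\mathcal W(x,x',t)=\ps{\varepsilon\alpha_x}{\zeta_{x'}(t)}$. We claim that for $x,x'\in\Omega_{5r}$
\begin{equation}\label{eq:W}
\mathcal W(x,x',t)=\sum_j\ps{g_{x_j}}{e^{-t\omega}g_{x_j'}}+R(x,x',t),\qquad|R|+|\nabla_{x,x'}R|\le Ce^{-\mu t/4}.
\end{equation}
By Duhamel's formula,
\[
\zeta_x(t)=e^{-t\omega}G_x-e^{-t\varepsilon}\sigma\alpha_x+\int_0^te^{-(t-t')\varepsilon}\sigma e^{-t'\omega}G_x\,\dd t' .
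\]
So Lemma~\ref{lem:one}(b) shows that $\zeta_x(t)$ and $\nabla_x\zeta_x(t)$ are $O(e^{-\mu t/3})$ in $\h^{-3}$. Duhamel's formula in the opposite order gives
\begin{align*}
\mathcal W(x,x',t)-\ps{G_x}{e^{-t\omega}G_{x'}}={}&-\ps{\sigma\alpha_x}{\zeta_{x'}(t)}-\ps{\sigma e^{-t\omega}G_x}{\alpha_{x'}}\\
&+\int_0^t\ps{\sigma e^{-(t-t')\omega}G_x}{\zeta_{x'}(t')}\,\dd t'.
\end{align*}
In each product on the right, we estimate the first entry in $\h^3$ and the second in $\h^{-3}$. The terms $\ps{g_{x_i}}{e^{-t\omega}g_{x_j'}}$ with $i\ne j$ are covered by \eqref{eq:kernel}. This proves \eqref{eq:W}.

Let $\rho=\hbar^{2/3}$, and let $B\subset\Omega_{5r}$ be a product of balls $B(z_j,\rho)$. Consider the sum of the first three terms on the right of \eqref{eq:perturbed}, with Dirichlet conditions on $B$. Its semigroup preserves positivity on $L^2(B\times\Xi)$. The bottom of its spectrum is therefore the exponential decay rate of the expectation of the semigroup in the function $1$. By the Feynman--Kac formula and integration over the Gaussian field (see \cite{LHB}), it equals
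\[
-\lim_{S\to\infty}\frac\hbar S\log\int_B\dd x\;\mathbb E_x\Big[\mathbf 1_{\{x_t\in B\text{ for }t\le S\}}\exp\Big(\frac1\hbar\int_0^S\!\!\int_0^t\mathcal W(x_t,x_{t'},t-t')\,\dd t'\dd t\Big)\Big],
\]
where $x_t$ is the Brownian motion generated by $\hbar\Delta$. By \eqref{eq:W}, for every path in $B$ the contribution of $R$ to the double integral is $S\int_0^\infty R(z,z,t)\,\dd t+O(\rho S+1)$. Also
\[
\int_0^\infty R(z,z,t)\,\dd t=\ps{\alpha_z}{\varepsilon\alpha_z}-N\ps{g_0}{\omega^{-1}g_0}=-U_\Lambda(z)-\ps{\alpha_z}{\sigma\alpha_z}.
\]
The remaining expectation factorizes into $N$ one-particle expectations. Hence the Dirichlet ground state energy of \eqref{eq:perturbed} on $B$ is
\[
NE_\rho+U(z)+O(\rho),
\]
where $E_\rho$ is the Dirichlet ground state energy of $H^\Lambda_1$ on a ball of radius $\rho$. Translation invariance and IMS localization give $E^\Lambda\le E_\rho\le E^\Lambda+C\hbar^2\rho^{-2}$.

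Taking $\sigma=0$ and $z=c$ yields $\Psi^\circ$. Taking $\sigma=\pm\lambda s$ and localizing $\Psi$ to such sets $B$, again at the cost $C\hbar^2\rho^{-2}$, yields \eqref{eq:static}.
\end{proof}

On $\cQ_\Omega$ we use the norm $\norm\Psi_+^2=\HH[\Psi]+(2+\sup_\Omega|U|)\norm\Psi^2$. A family in $\cQ_\Omega$ is called \emph{regular} if $\norm\Psi_+=O(1)$. By \eqref{eq:madelung}, \eqref{eq:Lbound} and \eqref{eq:static}, we have $\norm{\,|\Psi|\,}_+\le\norm\Psi_+$ and
\begin{equation}\label{eq:apriori}
\norm\Psi^2+\norm j^2+\norm J^2+|\cN_s[\Psi]|\le C\norm\Psi_+^2,\qquad\norm{\cL_f\Psi}\le C\norm{\omega^3f}\,\norm\Psi_+ .
\end{equation}
Let $H_1$ be $H$ or $\Hw$. If $\norm{(H_1+i)\Psi}=O(1)$ and $F\in C_c^\infty(\Omega;\R)$, then \eqref{eq:IMS} gives
\begin{equation}\label{eq:localenergy}
\norm{F\Psi}_+^2\le C\big(\norm{F\Psi}+\hbar^2\big).
\end{equation}
Note that this requires no lower bound on $H$ outside $\Omega$.

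\subsection{The dressed particles}\label{sec:dressed}

The field of a polaron and its translation modes are described by the real functions
\[
w=(-2\Delta)^{-1/2}\varphi_{\rm P}^2\in\h,\qquad\be=-\nabla|\nabla|^{-1}w .
\]
The virial identity for \eqref{eq:pekar} gives $\norm w^2=\frac12\mathcal D(\varphi_{\rm P}^2)=2|\EP|$. Since $w$ is radial, the three components of $\be$ are orthogonal, with squared norm $\norm w^2/3=m/2$. For $z\in\Omega_{5r}$ put
\[
w_z=\sum_jw^\hbar_{z_j},\qquad\be_z(b)=\sum_j(b_j\cdot\be)^\hbar_{z_j}.
\]
Uniformly in $z$,
\begin{equation}\label{eq:gram}
\ps{\be_z(b)}{\be_z(b')}=\tfrac m2\,b\cdot b'+o(1).
\end{equation}

The next proposition provides the centers $X_j$ of the polarons, and a function $d$ which measures how far a configuration is from $N$ polarons. It is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:centers}
There are $n_0\in\mathbb N$ and, for small $\hbar$, cylinder functions $X$ with values in $\R^{3N}$ and $d$ with values in $[0,1]$, which do not depend on the $\chi_j$ and have the following properties.
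\begin{enumerate}
\item[(a)] $|X-x|\le C\hbar$, $\Gamma(b\cdot X)\le\hbar^{-n_0}|b|^2$ and $\Gamma(d)\le\hbar^{-1/2}$.
\item[(b)] Uniformly on $\{x\in\Omega,\ d<1\}$, we have $\nabla_xX=0$ and
\[
\hbar^{-3/2}\omega^{1/2}D(b\cdot X)=m^{-1}\be_X(b)+o(1)\quad\text{in }\h .
\]
\item[(c)] For unit vectors $\Psi\in\cQ_\Omega$ with $\HH[\Psi]\le\hbar^{-1}$, we have $\norm{d\,\Psi}\to0$ and
\begin{equation}\label{eq:profile}
\norm{(\hbar^{3/2}\omega^{1/2}D-w_X)\Psi}\to0 .
\end{equation}
\end{enumerate}
\end{proposition}

By adding and subtracting a large multiple of $\Psi^\circ$, we can write any regular family as a difference of two regular families with norms at least one. So \eqref{eq:profile} holds for all regular families. In particular $\hbar^3\Hf[\Psi]=O(1)$ for them.

We call a regular family \emph{tame} if $\norm{\mathbf 1_{\{d=1\}}\Psi}=O(\hbar^n)$ for every $n$.

\begin{lemma}\label{lem:tame}
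Let $H_1$ be $H$ or $\Hw$, let $\Pi=\mathbf 1(|H_1|\le C_1)$ with $C_1$ fixed, and let $F\in C_c^\infty(\Omega;\R)$. If $\Psi=\Pi\Psi$ is bounded in norm, then $F\Psi$ is tame.
\end{lemma}

\begin{proof}
Regularity follows from \eqref{eq:localenergy}. Choose smooth functions $F_n(x,d)$, $n\ge0$, with values in $[0,1]$ and support in $\Omega\times[\frac12,1]$. We require that $F_n=1$ on $\supp F\times\{1\}$ and on $\supp F_{n+1}$. By Proposition~\ref{prop:centers}(c), $\HH[F_n\Psi]\ge\hbar^{-1}\norm{F_n\Psi}^2$ for small $\hbar$. We insert this in \eqref{eq:IMS} and take the supremum over unit vectors in the range of $\Pi$:
\[
(\hbar^{-1}-\norm V_\infty)\norm{F_n\Pi}^2\le C_1\norm{F_n\Pi}^2+C_n\hbar^{-1/2}\norm{F_{n-1}\Pi}^2 .
\]
By induction, $\norm{F_n\Pi}^2=O(\hbar^{n/2})$.
\end{proof}

For a bounded function $b=b(x)$ with values in $\R^{3N}$, and for $F\in C_c^\infty(\R^{3N};\R)$, let
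\[
\cT_\Psi(b)=\frac2m\ps{\be_X(b(x))|\Psi|}J,\qquad\cV_F=\hbar^{-2}i[\HH,F(X)].
\]
The following lemma says that momentum equals $m$ times velocity.

\begin{lemma}\label{lem:PV}
If $\Psi$ is regular and $b$ is constant, then
\begin{equation}\label{eq:P}
\cP_b[\Psi]=m\,\cT_\Psi(b)+o(1).
\end{equation}
If $\Psi$ is tame, then
\begin{equation}\label{eq:V}
\cV_F[\Psi]=\cT_\Psi(\nabla F)+o(1).
\end{equation}
If $\Psi$ and $\Psi'$ are tame and $\norm\Psi_+\to0$, then $\cV_F[\Psi,\Psi']\to0$.
\end{lemma}

\begin{proof}
Since $A_b$ is real and antisymmetric,
\[
\cP_b[\Psi]=\hbar\ps{|\Psi|}{b\cdot j}-2\big\langle\omega^{-1/2}A_b\,\omega^{-1/2}\,\hbar^{3/2}\omega^{1/2}D|\Psi|,J\big\rangle .
\]
Now \eqref{eq:P} follows from \eqref{eq:apriori}, from \eqref{eq:profile} for $|\Psi|$, and from Lemma~\ref{lem:one}(c).

Next we apply \eqref{eq:commF} to $F(X)$. The set $\{d=1\}$ contributes at most $C\hbar^{-2-n_0/2}\norm{\mathbf 1_{\{d=1\}}\Psi}\,\norm\Psi_+$ to $\cV_F[\Psi]$. On $\{d<1\}$ we use Proposition~\ref{prop:centers}(b). This gives \eqref{eq:V}, and also
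\[
|\cV_F[\Psi]|\le C\norm\Psi_+^2+\hbar^{-4-n_0}\norm{\mathbf 1_{\{d=1\}}\Psi}^2\qquad\text{for all }\Psi\in\cQ_\Omega .
\]
The last claim now follows from \eqref{eq:CS}.
\end{proof}

\begin{lemma}[Coercivity]\label{lem:coercive}
Let $\Psi$ be regular, let $v$ be bounded, and let $\beta$ be bounded in $\h^5$. Then $\cM_{v,\beta}[\Psi]\ge-o(1)$. Let $M$ be the positive part of $\cM_{v,\beta}[\Psi]$. For bounded $b(x)$ and $f\in\h^3$,
\begin{align}
|\cN_s^\beta[\Psi]|&\le CM+o(1),\label{eq:coN}\\
|\cT_\Psi(b)-\ps\Psi{b\cdot v\,\Psi}|&\le C\norm{b\Psi}M^{1/2}+o(1),\label{eq:coT}\\
\norm{(\cL_f-2\Ree\ps f\beta)\Psi}&\le C\norm{\omega^3f}\big(M^{1/2}+o(1)\big).\label{eq:coL}
\end{align}
The constant $C$ does not depend on the bounds for $\Psi$ and $\beta$.
\end{lemma}

\begin{proof}
Let $W_\beta$ be the Weyl operator with $W_\beta^*DW_\beta=D+\hbar^{-1/2}\beta$. Then
\begin{equation}\label{eq:weyl}
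W_\beta\HH W_\beta^*=\HH-\cL_{\omega\beta}+\norm{\omega^{1/2}\beta}^2,\qquad\cN_s[W_\beta^*\Psi]=\cN_s^\beta[\Psi].
\end{equation}
Write $\beta=\beta_1+i\beta_2$ with real $\beta_1,\beta_2$, and let
\[
\Theta=W_{\beta_1}^*|\Psi|,\qquad I=J-\big(\be_X(v)+\omega^{1/2}\beta_2\big)|\Psi| .
\]
We have $\cL_{\omega\beta}[\Psi]=\cL_{\omega\beta_1}[|\Psi|]+2\ps{\omega^{1/2}\beta_2|\Psi|}J$. By Lemma~\ref{lem:one}(c), $\ps{\be_X(b)}{\omega^{1/2}\beta_2}_\h=o(1)$ uniformly. Using \eqref{eq:madelung}, \eqref{eq:gram} and \eqref{eq:P}, we complete the square in $J$ and obtain
\begin{equation}\label{eq:square}
\cM_{v,\beta}[\Psi]=(\HH-U)[\Theta]+\norm j^2+\norm I^2+o(1).
\end{equation}
By Lemma~\ref{lem:static}, the first term on the right is at least $\lambda|\cN_s[\Theta]|-o(1)$. Since $s$ is real and symmetric,
\[
\cN_s^\beta[\Psi]=\cN_s[\Theta]+\big\langle I+\be_X(v)|\Psi|,\ \omega^{-1/2}s\,\omega^{-1/2}\big(I+\be_X(v)|\Psi|\big)\big\rangle .
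\]
The last term is $O(\norm I^2)+o(1)$ by Lemma~\ref{lem:one}(a) and (c). This proves \eqref{eq:coN}, and \eqref{eq:coL} follows by \eqref{eq:Lbound}. Finally, \eqref{eq:gram} gives
\[
\cT_\Psi(b)=\ps\Psi{b\cdot v\,\Psi}+\tfrac2m\ps{\be_X(b)|\Psi|}I+o(1),
\]
which proves \eqref{eq:coT}.
\end{proof}

We also have to pass between the mean and the distribution of the momentum.

\begin{lemma}\label{lem:momentum}
Let $\Psi$ be a regular family of unit vectors which vanish for $x\notin\Omega_{3r}$.
\begin{enumerate}
\item[(a)] If $\cP_b\to\lambda$ in $\Psi$, then $\cP_b[\Psi]\to\lambda$.
\item[(b)] With the notation of Lemma~\ref{lem:coercive}, for every fixed $\sigma\in\R$,
\[
|\ps\Psi{e^{i\sigma(\cP_b-mb\cdot v)}\Psi}-1|\le C|\sigma|M^{1/2}+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi^\sigma=e^{i\sigma\cP_b}\Psi$. The group preserves $\cQ$ and the core, and it shifts $x$ by $O(\hbar^2)$. We may therefore differentiate in $\sigma$ for vectors in the core and extend the integrated identities by density. By \eqref{eq:force} and \eqref{eq:apriori}, $|\partial_\sigma\HH[\Psi^\sigma]|\le C\hbar^2\norm{\Psi^\sigma}_+^2$. Hence, for bounded $\sigma$, the family $\Psi^\sigma$ is regular and $\HH[\Psi^\sigma]=\HH[\Psi]+O(\hbar^2)$.

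(a) Choose a real function $g$ with $\hat g\in C_c^\infty(\R)$ and $g(\lambda)=1$. Then $\Psi'=(1-g(\cP_b))\Psi$ is regular and $\norm{\Psi'}\to0$. By \eqref{eq:P}, $\cP_b[\Psi']\to0$. The difference $\cP_b[\Psi]-\cP_b[\Psi']$ is the integral of the bounded continuous function $y\,g(y)(2-g(y))$ against the spectral measure of $\cP_b$. It therefore tends to $\lambda$.

(b) By Lemma~\ref{lem:one}(a), $\pm i[\cP_v,\cP_b]\le C\hbar^4\Hf$. Moreover,
\[
i[\cL_{\omega\beta},\cP_b]=\hbar^2\big(\phi(A_b\omega\beta)+2\Ree\ps{\omega\beta}{b\cdot\nabla_x\alpha_x}\big).
\]
Both commutators are $o(1)$ on regular families, so $\cM_{v,\beta}[\Psi^\sigma]=\cM_{v,\beta}[\Psi]+o(1)$. Since $\cM_{v,\beta}\ge-o(1)$ on regular families, the parallelogram law gives $\cM_{v,\beta}[\Psi+i^k\Psi^\sigma]\le4M+o(1)$ for $k=0,\dots,3$. By \eqref{eq:P}, \eqref{eq:coT} and polarization,
\[
|(\cP_b-mb\cdot v)[\Psi,\Psi^\sigma]|\le CM^{1/2}+o(1).
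\]
The left side is the modulus of the $\sigma$-derivative of $\ps\Psi{e^{i\sigma(\cP_b-mb\cdot v)}\Psi}$.
\end{proof}

\subsection{Growth of the functional}\label{sec:growth}

We begin with the force exerted by the confining potential.

\begin{lemma}\label{lem:wall}
For $\Psi$ in the domain of $\Hw$ we have $\ps\Psi{|\nabla\Vw|\Psi}\le C\norm{(\Hw+i)\Psi}^2$. For unit vectors in the range of $\Pi=\mathbf 1(|\Hw|\le C_1)$,
\[
\ps\Psi{|\nabla\Vw|\Psi}\le C\norm{\mathbf 1_{\{x\notin\Omega_{2r}\}}\Psi}^2+C\hbar^2 .
\]
\end{lemma}

\begin{proof}
We have $|\nabla\Vw|\le C(1+\Vw)^{5/4}$, and $\Vw\le\Hw+C$ by Lemma~\ref{lem:static}. Let $F=(\min\{\Vw,n\}^{1/4}-K)_+$ with $K\ge1$. Then $F^2\le\Vw^{1/2}$ and $|\nabla F|\le C\Vw^{1/2}$. By \eqref{eq:IMS},
\[
\norm{\Vw^{1/2}F\Psi}^2\le C\norm{F\Psi}^2+\Ree\ps{F\Psi}{F\Hw\Psi}+C\hbar^2\norm{\Vw^{1/2}\Psi}^2 .
\]
The right side is at most $C\norm{(\Hw+i)\Psi}^2$, and $n\to\infty$ gives the first claim. For unit vectors in the range of $\Pi$, the first two terms on the right are at most $C\norm{F\Pi}^2\le CK^{-4}\norm{\Vw^{1/2}F\Pi}^2$. For large $K$ we conclude that $\norm{\Vw^{1/2}F\Pi}^2\le C\hbar^2$, uniformly in $n$. This controls the set $\{\Vw\ge(2K)^4\}$. Outside this set $\nabla\Vw$ is bounded, and it vanishes on $\Omega_{2r}$.
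\end{proof}

The operator $\cP_b$ is $\Hw$-bounded. By Lemma~\ref{lem:wall}, the identity
\begin{equation}\label{eq:forcew}
\mathcal F_b:=\hbar^{-2}i[\Hw,\cP_b]=-b\cdot\nabla(U_\Lambda+V+\Vw)+\cN_{s_b}+\cL_{\omega n_{b,x}}
\end{equation}
thus extends, as a form, from the core to the domain of $\Hw$.

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
By Lemma~\ref{lem:tame}, $\Psi_t$ is tame, uniformly in $t$. We write $\langle A\rangle=A[\Psi_t]$ and $\cT=\cT_{\Psi_t}$. Unmarked integrals are over $[\tau_0,\tau]$ with respect to the slow time.

\smallskip\noindent\textbf{Positions.}
Let $F(\tau,x)$ be smooth. We differentiate $\langle F(\tau,X)\rangle$ and use \eqref{eq:V} and $|X-x|\le C\hbar$. This gives
\begin{equation}\label{eq:transport}
\langle F\rangle\big|_{\tau_0}^\tau=\int\big(\langle\partial_\tau F\rangle+\cT(\nabla F)\big)+o(1).
\end{equation}
For $F=|x-q(\tau)|^2$, the integrand is $\cT(b)-\langle b\cdot v\rangle$ with $b=2(x-q)$. By \eqref{eq:coT},
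\begin{equation}\label{eq:position}
\langle|x-q(\tau)|^2\rangle\le C\int\bB+o(1).
\end{equation}
For $F=|x-q(\tau_0)|^2$ we use only $\norm J\le C$ and find $\langle|x-q(\tau_0)|^2\rangle\le C\hbar t+o(1)$.

\smallskip\noindent\textbf{Radiation.}
For $f\in\cS$, \eqref{eq:commfield} gives
\[
\frac{\dd}{\dd t}\Big(\langle\phi(f_t)\rangle-2\Ree\ps{f_t}{\alpha_{q(\tau_0)}}\Big)=2\big\langle\Imm\ps{G_x-G_{q(\tau_0)}}{f_t}\big\rangle .
\]
By \eqref{eq:disp}, the right side and the mean of $\ps{f_t}{\alpha_x-\alpha_{q(\tau_0)}}$ are both bounded by
\[
C(1+t)^{-3/2}\min\{1,(\hbar t)^{1/2}+o(1)\}.
\]
The supremum and the integral of this function over $t\ge0$ tend to zero. At the initial time, the last convergence in \eqref{eq:cond} also holds in the mean, because \eqref{eq:apriori} bounds the second moment. Hence $\langle\cL_{f_t}\rangle=2\Ree\ps f{\beta_0}+o(1)$, uniformly in time.

We take $f=\omega\beta'$ and use $\langle\Hw\rangle=\cE+o(1)$ and $\Vw\ge0$. The result is
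\begin{equation}\label{eq:MR}
\langle\cM_{v,\beta'_t}\rangle\le\delta^2+\mathcal R(\tau)+o(1),\qquad\mathcal R=\cU(q)-\langle\cU\rangle+m|v|^2-\langle\cP_v\rangle .
\end{equation}
By \eqref{eq:cond} and Lemma~\ref{lem:momentum}(a), $\mathcal R(\tau_0)=o(1)$.

\smallskip\noindent\textbf{Forces.}
We claim that
\begin{equation}\label{eq:meanforce}
\Big|\int\langle\mathcal F_v+v\cdot\nabla\cU\rangle\Big|\le C\int\bB+o(1).
\end{equation}
We go through the terms of \eqref{eq:forcew}. Since $q\in\Omega_r$, Lemma~\ref{lem:wall} bounds $\langle|\nabla\Vw|\rangle$ by $C\langle|x-q|^2\rangle+o(1)$. Next,
\[
\cN_{s_v}=\cN_{s_v}^{\beta'_t}+\cL_{s_v\beta'_t}-\ps{\beta'_t}{s_v\beta'_t}.
\]
The first term is controlled by \eqref{eq:coN}. The coefficients of $A_v$ have compact support, so \eqref{eq:disp} gives $\norm{\omega^3s_v\beta'_t}=O((1+t)^{-3/2})$. The other two terms therefore contribute $O(\hbar)$ to the integral over the slow time.

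Let $f_x=\omega(n_{v,x}-n_{v,q})$. By Lemma~\ref{lem:one}(b), $f_x=O(|x-q|)$ in $\cS$. Hence
\[
\langle\cL_{f_x}\rangle=2\Ree\ps{f_x\Psi_t}{(\widetilde D-\beta'_t)\Psi_t}+O\big((1+t)^{-3/2}\big).
\]
The first term has modulus at most $C\bB+o(1)$, by \eqref{eq:coN} with $s=\omega^{-6}$.

It remains to treat $\cL_{\omega n}$ with $n=n_{v(\tau),q(\tau)}$. This term is a time derivative up to a small error. Indeed, by \eqref{eq:commfield},
\[
\langle\cL_{\omega n}\rangle=-\hbar\,\partial_\tau\langle\phi(in)\rangle+\hbar\langle\phi(i\partial_\tau n)\rangle .
\]
For real $f$ we have $\phi(if)=\cL_{if}$. So \eqref{eq:apriori} shows that the integral of the right side is $O(\hbar)$. This proves \eqref{eq:meanforce}.

\smallskip\noindent\textbf{Conclusion.}
By \eqref{eq:newton}, $\partial_\tau(\cU(q)+m|v|^2)=-v\cdot\nabla\cU(q)$. By \eqref{eq:P},
\[
\partial_\tau\langle\cP_v\rangle=\langle\mathcal F_v\rangle+\langle\cP_{\partial_\tau v}\rangle=\langle\mathcal F_v\rangle-\cT(\nabla\cU(q))+o(1).
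\]
We combine these identities with \eqref{eq:transport} for $F=\cU$. With $b=\nabla\cU(x)-\nabla\cU(q)$ we get
\[
\mathcal R(\tau)=\int\Big(\langle b\cdot v\rangle-\cT(b)-\langle\mathcal F_v+v\cdot\nabla\cU\rangle\Big)+o(1).
\]
Since $|b|\le C|x-q|$, the estimates \eqref{eq:coT} and \eqref{eq:meanforce} give $\mathcal R(\tau)\le C\int\bB+o(1)$. Together with \eqref{eq:position} and \eqref{eq:MR}, this proves the lemma.
\end{proof}

\subsection{Proof of the main results}\label{sec:final}

We first show that the confinement has no effect as long as the particles stay in $\Omega_r$.

\begin{lemma}\label{lem:compare}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\Psi$ be unit vectors which vanish for $x\notin\Omega_{3r}$, with $\norm{\mathbf 1_{\{x\notin\Omega_r\}}\Psi}\to0$. Then $H\to\cE$ in $\Psi$ if and only if $\Hw\to\cE$ in $\Psi$.
\item[(b)] Let $\Psi_t$ and $\Psi_t^{\rm w}$ solve the Schr\"odinger equations of $H$ and $\Hw$, and be sharp for the respective operators. Suppose that $\norm{\mathbf 1_{\{x\notin\Omega_r\}}\Psi^{\rm w}_t}\to0$ uniformly for $\hbar t\in[\tau_0,\tau_1]$. If $\norm{\Psi_t-\Psi_t^{\rm w}}\to0$ at $\hbar t=\tau_0$, then this holds uniformly for $\hbar t\in[\tau_0,\tau_1]$.
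\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\in C_c^\infty(\Omega_{2r};\R)$ equal $1$ near $\overline{\Omega_r}$. Let $F'\in C_c^\infty(\Omega_{2r}\setminus\overline{\Omega_r};\R)$ equal $1$ near $\supp\nabla F$. The forms of $H$ and $\Hw$ agree if one argument is supported in $\Omega_{2r}$.

(a) Let $\{H_1,H_2\}=\{H,\Hw\}$. Suppose that $\Psi'=\Psi+o(1)$ is sharp for $H_1$, and put $\zeta=(H_2-\cE-i)^{-1}F\Psi'$. Then
\[
\ps{(H_2-\cE)\zeta}{F\Psi'}=\ps{F\zeta}{(H_1-\cE)\Psi'}+[\HH,F][F'\zeta,F'\Psi'].
\]
The last term is $O(\hbar)$ by \eqref{eq:CS}, \eqref{eq:commF}, \eqref{eq:apriori} and \eqref{eq:localenergy}. So the left side tends to zero. Its real part is the integral of $(\lambda-\cE)^2/(1+(\lambda-\cE)^2)$ against the spectral measure of $H_2$ in $F\Psi'=\Psi+o(1)$.

(b) For small $\hbar$ we have $\partial_\tau\ps{\Psi^{\rm w}_t}{F(X)\Psi_t}=\cV_F[F'\Psi_t^{\rm w},F'\Psi_t]$. Both arguments are tame by Lemma~\ref{lem:tame}, and $\norm{F'\Psi_t^{\rm w}}_+\to0$ by \eqref{eq:localenergy}. By Lemma~\ref{lem:PV}, the derivative tends to zero uniformly. Since $F(X)\Psi^{\rm w}_t=\Psi_t^{\rm w}+o(1)$, it follows that $\ps{\Psi_t^{\rm w}}{\Psi_t}\to1$.
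\end{proof}

Next we remove the cutoff. By \eqref{eq:ren}, we can fix $\Lambda=\Lambda(\hbar)\ge\hbar^{-3}$ so that the resolvents of $\HH$ and $\HH_\hbar$ at $i$ differ by at most $\hbar^3$ in norm. Let $H_\infty=\HH_\hbar+V$. Since $V$ is bounded, the resolvents $R=(H-i)^{-1}$ and $R_\infty=(H_\infty-i)^{-1}$ differ by $O(\hbar^3)$. Convergence and tightness of the spectral measures are thus the same for $H$ and $H_\infty$. Differentiating in $t$, we find
\[
\norm{R_\infty(e^{itH_\infty/\hbar}e^{-itH/\hbar}-1)R}\le\hbar^{-1}|t|\,\norm{R-R_\infty}=O(\hbar)\qquad\text{for }|t|\le T/\hbar .
\]
Suppose that the spectral measures in $\Psi_0$ are tight. Up to arbitrarily small errors, $\Psi_0$ is then both of the form $R\Psi'$ and of the form $R_\infty^*\Psi''$, with bounded $\Psi',\Psi''$. Consequently,
\begin{equation}\label{eq:removal}
\sup_{|t|\le T/\hbar}\norm{(e^{-itH_\infty/\hbar}-e^{-itH/\hbar})\Psi_0}\to0 .
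\end{equation}
Also, $\alpha_x\to\alpha^\infty_q$ in $\h^{-3}$ as $x\to q$ and $\Lambda\to\infty$. It therefore suffices to prove the results with $\HH$ in place of $\HH_\hbar$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{The confined evolution.} In the situation of Lemma~\ref{lem:growth}, Gr\"onwall's inequality gives $\bB\le C\delta^2+o(1)$ on $[\tau_0,\tau_1]$. Here $\delta$ can be made arbitrarily small, and $C$ does not depend on it. By Lemma~\ref{lem:coercive}, in particular \eqref{eq:coL}, and by Lemma~\ref{lem:momentum}(b), the confined evolution satisfies \eqref{eq:main} for $\hbar t\in[\tau_0,\tau_1]$, with the functions $\chi_j$ from \eqref{eq:chi}. Note that \eqref{eq:main} implies \eqref{eq:cond}, because $f_t$ is bounded in $\h^3$.

\smallskip\noindent\textbf{Independence of $\chi$.} Suppose that $H\to\cE$ in $\Psi$ and that \eqref{eq:cond} holds with one family adapted to $q(\tau)$. Given a second such family, take $c=q(\tau)$ and $r$ so small that both satisfy \eqref{eq:chi}. By Lemma~\ref{lem:compare}(a), we may change $\Psi$ by $o(1)$ so that it becomes sharp for $\Hw$. Lemma~\ref{lem:momentum}(a) gives $\cP_b[\Psi]\to b\cdot p(\tau)$ for the first family. The right side of \eqref{eq:P} does not involve the $\chi_j$, so the same holds for the second family. As in \eqref{eq:MR}, we obtain $\cM_{v,\beta'_t}[\Psi]\le\delta^2+o(1)$. Lemma~\ref{lem:momentum}(b) now gives \eqref{eq:cond} for the second family.

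\smallskip\noindent\textbf{Iteration.} Choose $r$ with $|q_i(\tau)-q_j(\tau)|\ge14r$ for $i\ne j$ and $\tau\in[0,T]$. Divide $[0,T]$ into finitely many intervals $[\tau_0,\tau_1]$ on which $|q(\tau)-q(\tau_0)|<r$. By assumption, \eqref{eq:cond} holds at $t=0$. Moreover $H\to\cE$ in $\Psi_0$, and hence in $\Psi_t$ for all $t$. We may assume that $\Psi_t$ is sharp for $H$.

Suppose that \eqref{eq:cond} holds at $t=\tau_0/\hbar$, and take $c=q(\tau_0)$. By Lemma~\ref{lem:compare}(a), the state at this time is within $o(1)$ of a family which is sharp for $\Hw$. By the first two steps, the confined evolution of this family satisfies \eqref{eq:main} on $[\tau_0,\tau_1]$. By Lemma~\ref{lem:compare}(b), so does $\Psi_t$. The second step extends this to every adapted family. In particular \eqref{eq:cond} holds at $t=\tau_1/\hbar$, and the theorem follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
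Let $u=(q,p,\beta)$. We construct particles at rest, accelerate them, and then add the radiation. Fix $r>0$ with $14r<|q_i-q_j|$ for $i\neq j$. Put $c=q-p\tau_1/(2m)$, where $\tau_1>0$ is so small that $q\in\Omega_r$ and $|c_i-c_j|\ge14r$.

First choose $V$ with $\cU=|x-c|^2$ on $\Omega$. By Lemma~\ref{lem:static}, $\inf\sigma(\Hw)\to0$. So there is a family $\Psi$ which is sharp for $\Hw$ at the value $0$. It satisfies $\norm{(x-c)\Psi}^2+\cM_{0,0}[\Psi]\le o(1)$. By Lemmas~\ref{lem:coercive} and~\ref{lem:momentum}(b), we have $x\to c$, $\hbar P\to0$ and $\cL_f\to0$ in $\Psi$. Also $\HH+\Vw\to U(c)$ in $\Psi$.

Next choose $V$ with $\cU=-p\cdot x/\tau_1$ on $\Omega$. The solution of \eqref{eq:newton} with data $(c,0)$ stays in $\Omega_r$ and reaches $(q,p)$ at time $\tau_1$. We make $\Psi$ sharp for the new operator $\Hw$ and apply Lemma~\ref{lem:growth} with $\beta_0=\beta'=0$. At $t=\tau_1/\hbar$ we obtain a sharp family $\Psi'$ with
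\[
\norm{(x-q)\Psi'}^2+\cM_{p/m,0}[\Psi']\le o(1).
\]

Let $\beta\in\cS$ and $\Psi''=W_\beta\Psi'$. By \eqref{eq:coL}, $\norm{\cL_f\Psi'}\to0$ uniformly for bounded $f\in\h^3$. This gives the required convergence of the field in $\Psi''$, with the same uniformity. By \eqref{eq:weyl}, it also gives
\[
\HH+\Vw\to\frac{|p|^2}{2m}+U(q)+\norm{\omega^{1/2}\beta}^2\quad\text{in }\Psi''.
\]
Lemma~\ref{lem:compare}(a) allows us to drop $\Vw$. Since $\cP_b[\Psi'']=\cP_b[\Psi']+O(\hbar)$, we have $\cM_{p/m,\beta}[\Psi'']=o(1)$. Thus $\hbar P\to p$ in $\Psi''$ by Lemma~\ref{lem:momentum}(b), and $\Psi''$ concentrates at $u$. For general $\beta\in\h^{1/2}$, we approximate by Schwartz functions and take a diagonal family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:freeze}]
Tightness is preserved when the bounded operator $V$ is added. To prove \eqref{eq:freeze}, we may therefore assume that $\Psi_0=\mathbf 1(|H|\le C_1)\Psi_0$. By approximation and a partition of unity, we may also assume that $F\in C_c^\infty(\Omega_r;\R)$. Let $F'\in C_c^\infty(\Omega;\R)$ equal $1$ on $\Omega_{2r}$. By Lemma~\ref{lem:tame} and \eqref{eq:V},
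\[
\frac{\dd}{\dd t}\ps{\Psi_t}{F(X)\Psi_t}=\hbar\,\cV_F[F'\Psi_t]=O(\hbar).
\]
Since $F(X)-F(x)=O(\hbar)$, this proves \eqref{eq:freeze}.

For $f\in\cS$ let $Y_t=\exp\big(i\phi(f_t)-2i\Ree\ps{f_t}{\alpha_q}\big)$. The commutation relations give
\[
\frac{\dd}{\dd t}\ps{\Psi_t}{Y_t\Psi_t}=2i\big\langle\Psi_t,\Imm\ps{G_x-G_q}{f_t}\,Y_t\Psi_t\big\rangle .
\]
The right side is bounded by $C\norm{\min\{1,|x-q|\}\Psi_t}$. If $x\to q$ in $\Psi_0$, this tends to zero for bounded $t$, by \eqref{eq:freeze}. We integrate over $[0,t]$ and then replace $f$ by $e^{it\omega}f$, which gives \eqref{eq:freezefield}.
\end{proof}

\appendix

\section{The centers of the dressed particles}\label{app}

This appendix contains the proof of Proposition~\ref{prop:centers}. We need to complete the square in the field energy around a function which itself depends on the field. The next lemma shows that this is possible, with no smoothness assumption, if the function takes its values in the convex hull of not too many vectors.

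\begin{lemma}\label{lem:entropy}
Let $\varepsilon$ be a real self-adjoint operator on $\h$ with a positive lower bound. Let $f_1,\dots,f_n\in\h$ be real, with $n\ge2$ and $\norm{f_i}\le C_*$. Let $f$ be a measurable map from $\Xi$ to the convex hull of the $f_i$, and define $\phi(f)$ pointwise by linearity. Then, for unit vectors $\Psi\in\mathfrak H$ in the form domain of $\dG(\varepsilon)$,
\[
\hbar\,\dG(\varepsilon)[\Psi]\ge\tfrac12\norm{(\hbar^{1/2}\varepsilon^{1/2}D-\varepsilon^{-1/2}f)\Psi}^2
+\big\langle\Psi,\big(\phi(f)-\norm{\varepsilon^{-1/2}f}_\h^2\big)\Psi\big\rangle-2C_*(\hbar\log n)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda(f)=\phi(f)-\norm{\varepsilon^{-1/2}f}^2_\h$, $y_i=\phi(f_i)$ and $B>0$. Let $\pi=\pi(y)$ be the probability vector which maximizes the strictly concave function
\[
\Lambda\Big(\sum_i\pi_if_i\Big)-\frac1B\sum_i\pi_i\log\pi_i,
\]
and put $f_*=\sum_i\pi_if_i$. The entropy is concave with values in $[0,\log n]$. Expanding around the maximizer, we get
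\begin{equation}\label{eq:concave}
\Lambda(f_*)\ge\Lambda(f)+\norm{\varepsilon^{-1/2}(f_*-f)}_\h^2-B^{-1}\log n .
\end{equation}

All $\pi_i$ are positive, and $\pi$ is smooth in $y$. Let $M_{il}=2\ps{f_i}{\varepsilon^{-1}f_l}+\delta_{il}/(B\pi_i)$. Differentiating the Euler--Lagrange equation gives
\[
\frac{\partial\pi}{\partial y}=M^{-1}-\frac{M^{-1}\mathbf 1\,\mathbf 1^TM^{-1}}{\mathbf 1^TM^{-1}\mathbf 1},\qquad\text{so that}\qquad0\le\frac{\partial\pi}{\partial y}\le M^{-1}\le B\operatorname{diag}(\pi).
\]
Hence $\Sigma=\sum_{i,l}\partial_l\pi_i\ps{f_i}{f_l}$ lies in $[0,BC_*^2]$. Gaussian integration by parts yields
\[
\hbar\,\dG(\varepsilon)[\Psi]=\norm{(\hbar^{1/2}\varepsilon^{1/2}D-\varepsilon^{-1/2}f_*)\Psi}^2+\ps\Psi{(\Lambda(f_*)-\hbar\Sigma)\Psi}.
\]
We insert \eqref{eq:concave}, use $\norm a^2+\norm{a'}^2\ge\frac12\norm{a+a'}^2$, and optimize over $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:centers}]
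We dilate particles and bosons unitarily, so that the unit of length becomes $\hbar^2$. Then $\hbar^2H_N^\Lambda$ turns into
\[
K=K_0-\phi(G_x),\qquad K_0=-\Delta+\hbar\Hf .
\]
\emph{For the rest of this proof}, $\omega$, $\Hf$, $g$ and $G$ are defined with the boson mass $\hbar^2\mu$ and the cutoff $\hbar^2\Lambda\ge\hbar^{-1}$. The positions lie in $\hbar^{-2}\Omega$, so their mutual distances are at least $r\hbar^{-2}$. The operator in \eqref{eq:profile} becomes $\hbar^{1/2}\omega^{1/2}D-\sum_jw(\cdot-X_j)$, and the left side of the relation in (b) becomes $\hbar^{-1/2}\omega^{1/2}D(b\cdot X)$.

\smallskip\noindent\textbf{Step 1: High frequencies.}
Let $L=\hbar^{-1/10}$, and split $g=g^<+g^>$ and $G=G^<+G^>$ at the frequency $|k|=L$. We use the Gross transformation
\[
S=\exp\big(a^*(B_x)-a(B_x)\big),\qquad B_x=\hbar^{1/2}|\nabla|^{-2}G_x^> .
\]
Put $A=\nabla_xB_x$ and $\sigma=\hbar\norm{|\nabla|^{-1}g_0^>}^2$. We have $S^*\nabla_xS=\nabla_x+a^*(A)-a(A)$ and $\Delta_xB_x=-\hbar^{1/2}G^>_x$. Therefore
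\begin{align*}
S^*KS+N\sigma={}&K_0-\phi(G_x^<)+\big(2\nabla_x\cdot a(A)-a(A)^2+\text{h.c.}\big)+2a^*(A)\cdot a(A)\\
&+\hbar^{1/2}\phi(\omega B_x)+\hbar\ps{B_x}{\omega B_x}-2\hbar\sum_{i\ne j}\ps{g_{x_i}}{|\nabla|^{-2}g^>_{x_j}}.
\end{align*}
From $|\hat g(k)|^2\le C/\omega(k)$ we get
\[
\norm{(\hbar\omega)^{-1/2}A}^2\le CL^{-1},\qquad\norm{\omega^{-1/4}A}^2\le C\hbar L^{-1/2},\qquad\norm{(\hbar\omega)^{1/2}B_x}\le C\hbar .
\]
The sum over $i\ne j$ is bounded, since the angular average of $e^{ik\cdot z}$ is at most $(|k||z|)^{-1}$ in modulus. For the term $a(A)^2$, let $\mathsf N\le\Hf$ be the number of bosons with $|k|>L$. The Cauchy--Schwarz inequality in each eigenspace of $\mathsf N$ gives Nelson's bound
\[
\norm{(\mathsf N+1)^{-1/2}a(A)^2\Psi}\le C\norm{\omega^{-1/4}A}^2\,\norm{\Hf^{1/2}\Psi}.
\]
In all other terms we use $\norm{a(f)\Psi}\le\norm{\omega^{-1/2}f}\,\norm{\Hf^{1/2}\Psi}$. Altogether,
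\begin{equation}\label{eq:gross}
\pm\big(S^*KS+N\sigma-K_0+\phi(G^<_x)\big)\le CL^{-1/2}(K_0+1).
\end{equation}
For $N=1$ no condition on the support is needed. In that case we evaluate \eqref{eq:gross} in the product of $\varphi_{\rm P}$ and the coherent state with amplitude $\hbar^{-1/2}\omega^{-1}(\varphi_{\rm P}^2*g_0^<)$. This gives
\begin{equation}\label{eq:upper}
\hbar^2E^\Lambda+\sigma\le\EP+o(1).
\end{equation}

\smallskip\noindent\textbf{Step 2: Concentration at Pekar minimizers.}
Let $\mathcal G$ be the set of points of $\hbar\mathbb Z^3$ in $\bigcup_jB(\hbar^{-2}c_j,5r\hbar^{-2})$. Let $[x]\in\mathcal G^N$ be a point nearest to $x$. Then
\begin{equation}\label{eq:grid}
\norm{\omega^{-1/2}(G_x^<-G^<_{[x]})}^2\le C\hbar^2L^3,\qquad\norm{\omega^{-1/2}G^<_x}^2\le CL,\qquad\norm{G_x^<}\le CL .
\end{equation}
Fix a radial $\vartheta\in C_c^\infty(\R^3\setminus\{0\};[0,1])$ with $\vartheta\hat w\ne0$, and let
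\[
h=\vartheta(-i\nabla)|\nabla|^{-3/2}w,\qquad h_y=h(\cdot-y),\qquad\ell(y)=2\ps{|\nabla|^{-1/2}h_y}w .
\]
The function $\ell$ is the value of $\phi(h_y)$ for a classical polaron at the origin. Its Fourier transform is nonnegative, integrable and compactly supported. So $\ell$ is smooth and radial, tends to zero at infinity, and attains its maximum only at $y=0$. For small $\hbar$, the operator $S$ commutes with $x$ and with all $\phi(h_y)$. For $z\in\R^{3N}$ define the cylinder function
\[
d_z=\max\Big\{\hbar|x-z|,\ \max_{y\in\mathcal G}\Big|\phi(h_y)-\sum_j\ell(y-z_j)\Big|\Big\}.
\]

Let $\Psi$ be as in (c), and let $\Psi'=S^*\Psi$. We claim that there is a measurable map $z:\Xi\to\R^{3N}$ such that
\begin{equation}\label{eq:conc}
d_z\to0\ \text{ in probability under }|\Psi'|^2,\qquad
\Big\|\Big(\hbar^{1/2}\omega^{1/2}D-\sum_jw(\cdot-z_j)\Big)\Psi'\Big\|\to0 .
\end{equation}
By assumption, $K[\Psi]\le N\hbar^2E^\Lambda+\hbar$. Hence \eqref{eq:gross}, \eqref{eq:upper} and \eqref{eq:grid} give
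\begin{equation}\label{eq:reduced}
\theta K_0[\Psi']-\phi(G^<_{[x]})[\Psi']\le N\EP+o(1),\qquad\theta=1-CL^{-1/2}.
\end{equation}

Let $\nu$ be the marginal of $|\Psi'|^2$ on $\Xi$. Given $\xi\in\Xi$, let $\rho_j$ be the conditional density of $x_j$, and let $f_0$ be the conditional mean of $G^<_{[x]}$. Then
\[
\phi(G^<_{[x]})[\Psi']=\int\phi(f_0)\,\dd\nu,\qquad\norm{\nabla\Psi'}^2\ge\sum_j\int\norm{\nabla\sqrt{\rho_j}}^2\,\dd\nu,
\]
where the second relation is the Hoffmann-Ostenhof inequality. For $i\ne j$, angular averaging gives
\[
|\ps{g^<_{x_i}}{\omega^{-1}g^<_{x_j}}|\le C\int_0^L\min\{1,\hbar^2/k\}\,\dd k=o(1).
\]
Together with \eqref{eq:grid}, this shows that $\norm{\omega^{-1/2}f_0}^2\le\frac12\sum_j\mathcal D(\rho_j)+o(1)$, uniformly in $\xi$.

Let $\Delta_y=\phi(h_y)-2\theta^{-1}\ps{h_y}{\omega^{-1}f_0}$. Choose $y=y(\xi)\in\mathcal G$ maximizing $|\Delta_y|$, and let $\Delta$ be the corresponding value of $\Delta_y$. Put
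\[
f=f_0+c_0\sgn(\Delta)\min\{1,|\Delta|\}\,h_y,
\]
where $c_0\in(0,1]$ is a constant with $c_0\theta^{-1}\norm{\omega^{-1/2}h}^2\le\frac12$. Then
\[
\phi(f)-\theta^{-1}\norm{\omega^{-1/2}f}^2\ge\phi(f_0)-\theta^{-1}\norm{\omega^{-1/2}f_0}^2+\tfrac{c_0}2\min\{1,\Delta^2\}.
\]
The function $f$ lies in the convex hull of the vectors $G^<_{x'}\pm h_{y'}$ with $x'\in\mathcal G^N$ and $y'\in\mathcal G$. Their number is polynomial in $\hbar^{-1}$, and their norms are $O(L)$. So Lemma~\ref{lem:entropy} applies with $\varepsilon=\theta\omega$ and with an error $o(1)$. We insert it in \eqref{eq:reduced} and obtain
\begin{multline}\label{eq:excess}
\sum_j\int\Big(\theta\norm{\nabla\sqrt{\rho_j}}^2-\frac{\mathcal D(\rho_j)}{2\theta}-\frac{\EP}{\theta^3}\Big)\dd\nu+\frac{c_0}2\int\min\{1,\Delta^2\}\,\dd\nu\\
+\frac\theta2\norm{(\hbar^{1/2}\omega^{1/2}D-\theta^{-1}\omega^{-1/2}f)\Psi'}^2\le o(1).
\end{multline}
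By scaling in \eqref{eq:pekar}, all integrands are nonnegative. Hence each term tends to zero.

Hardy's inequality gives $\mathcal D(\rho_j)\le C\norm{\nabla\sqrt{\rho_j}}$. It follows that $\norm{\nabla\sqrt{\rho_j}}^2$ and $\norm{\omega^{-1/2}f}^4$ have bounded $\nu$-means, and that the Pekar functional of $\sqrt{\rho_j}$ tends to $\EP$ in probability. By the compactness result stated after \eqref{eq:pekar}, there are points $z_j(\xi)$ such that
\[
\norm{\sqrt{\rho_j}-\varphi_{\rm P}(\cdot-z_j)}_{H^1}\to0\quad\text{in probability}.
\]
They can be chosen measurably, with rational coordinates. In particular $x_j-z_j$ is tight under $|\Psi'|^2$. By the Sobolev inequality, \eqref{eq:grid} and dominated convergence, $\omega^{-1/2}f_0-\sum_jw(\cdot-z_j)\to0$ in $\h$, in probability. Since $\Delta\to0$ in probability, this proves the first part of \eqref{eq:conc}. It also shows that the same convergence holds for $f$ in place of $f_0$. The bound on the fourth moment upgrades it to convergence in $L^2(\nu;\h)$. The second part of \eqref{eq:conc} now follows from \eqref{eq:excess}.

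\smallskip\noindent\textbf{Step 3: Definition of the centers.}
Fix $\ell_0\in(0,\ell(0))$. Let $\eta$ be a smooth nondecreasing function, bounded together with its derivatives, which vanishes exactly on $(-\infty,\ell_0]$. Let
\[
I_0=\int\eta(\ell(y))\,\dd y,\qquad\mathbf k=I_0^{-1}\int y\,\eta'(\ell(y))\,h_y\,\dd y .
\]
We first show that $\vartheta$ and $\ell_0$ can be chosen so that $|\nabla|^{1/2}\mathbf k$ is arbitrarily close to $\be/m$. We have $y\,\eta'(\ell(y))=-\nabla\zeta(y)$ for a radial function $\zeta\ge0$, whose support shrinks to the origin as $\ell_0\uparrow\ell(0)$. Therefore $|\nabla|^{1/2}\mathbf k$ is a scalar multiple of
\[
\be'=\norm\zeta_{L^1}^{-1}\,\zeta*\vartheta(-i\nabla)\be,
\]
and $\be'$ can be made arbitrarily close to $\be$. To determine the factor, note that $\nabla\ell(y)=-2\ps{|\nabla|^{1/2}h_y}\be$. An integration by parts gives
\[
2\ps{|\nabla|^{1/2}\mathbf k_1}{\be_1}=-I_0^{-1}\int y_1\,\partial_1\big(\eta(\ell(y))\big)\,\dd y=1 .
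\]
The factor is thus $(2\ps{\be'_1}{\be_1})^{-1}$, which tends to $1/m$ as $\be'\to\be$.

Let $\psi$ be a smooth function with values in $[0,1]$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. For small $\delta>0$ define
\begin{gather*}
\pi_{j,y}=\hbar^3\,\psi(\hbar(y-x_j))\,\eta(\phi(h_y)),\\
X_j=x_j+\frac{\sum_{y\in\mathcal G}(y-x_j)\,\pi_{j,y}}{\max\{I_0/2,\sum_{y\in\mathcal G}\pi_{j,y}\}},\qquad
d=\min\big\{1,\delta^{-1}\inf_zd_z\big\}.
\end{gather*}
Then $|X_j-x_j|\le2/\hbar$. The Lipschitz constant of $X$, as a function of $x$ and the $\phi(h_y)$, is bounded by a fixed power of $\hbar^{-1}$. The function $d$ has Lipschitz constant $\hbar/\delta$ in $x$, and $1/\delta$ in $(\phi(h_y))_y$ for the maximum norm. In the original units this means that $|X_j-x_j|\le2\hbar$ and $\Gamma(d)\le C\delta^{-2}$. Thus (a) holds for small $\hbar$.

Suppose that $x\in\hbar^{-2}\Omega$ and $d_z<\delta$ for some $z$. For $y\in\mathcal G$ with $|y-x_j|\le2/\hbar$ we then have $|\phi(h_y)-\ell(y-z_j)|\le\delta+o(1)$. If $\delta$ is small, $\eta(\phi(h_y))$ therefore vanishes for these $y$ unless $y$ lies in a ball of fixed radius around $z_j$. On this ball the factor $\psi$ equals $1$. The sums over $y$ are Riemann sums of mesh $\hbar$, so $\sum_y\pi_{j,y}=I_0+O(\delta)+o(1)>I_0/2$. Consequently
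\[
X_j=\frac{\sum_yy\,\eta(\phi(h_y))}{\sum_y\eta(\phi(h_y))},\qquad
\hbar^{-1/2}DX_j=\frac{\sum_y(y-X_j)\,\eta'(\phi(h_y))\,h_y}{\sum_y\eta(\phi(h_y))},
\]
with sums over the points of $\mathcal G$ in this ball. The condition $d_z<\delta$ is open, so $\nabla_xX=0$. Since $\ell$ is radial and $\hat h$ has compact support away from the origin,
\begin{equation}\label{eq:Xz}
|X_j-z_j|+\norm{\hbar^{-1/2}\omega^{1/2}DX_j-(|\nabla|^{1/2}\mathbf k)(\cdot-z_j)}\le C\delta+o(1).
\end{equation}
Here $C$ depends on $\vartheta$ and $\eta$, but not on $\delta$.

\smallskip\noindent\textbf{Step 4: Conclusion.}
Let $\epsilon>0$. We choose first $\vartheta$, then $\ell_0$ and $\eta$, and then $\delta$. By \eqref{eq:Xz} and the continuity of translations in $\h$, we can arrange that (b) holds with an error at most $\epsilon$ for small $\hbar$.

The functions $X$ and $d$ commute with $S$, and $S^*DS=D+B_x$ with $\norm{(\hbar\omega)^{1/2}B_x}\le C\hbar$. So \eqref{eq:conc} gives $\norm{d\,\Psi}\to0$. By \eqref{eq:conc} and \eqref{eq:Xz}, and after decreasing $\delta$, the left side of \eqref{eq:profile} is at most $\epsilon$ for small $\hbar$. Step 2 applies to every family as in (c), so these bounds are uniform in $\Psi$.

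Thus for each $\epsilon>0$ there is $\hbar_\epsilon>0$ such that, for $\hbar<\hbar_\epsilon$, statement (a) holds and (b) and (c) hold with errors at most $\epsilon$. The exponent $n_0$ does not depend on $\epsilon$. Letting $\epsilon$ tend to zero sufficiently slowly with $\hbar$ completes the proof.
\end{proof}

\end{document}
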